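\documentclass[epj]{svjour}
\usepackage{amsmath}
\def\Im{\mathop{\rm Im}}
\def\nn{\nonumber}

\begin{document}
\title{Two-photon sum rules for arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Forward Compton sum rules are derived for the quadrupole and all higher moments of a particle of any spin $s$. They are exact in the strong interaction, contain only inclusive cross sections, and are linear in the highest moment involved. The high-energy assumptions are of the kind used for the Baldin and GDH sum rules. All superconvergence relations which these assumptions imply at fixed photon virtuality are found: there are $s(3s-2)$ for integer spin and $3(s-\frac12)^2$ for half-integer spin. For $s\ge3/2$ and nonzero magnetic moment, they determine all $2s+1$ elastic form factors from two elastic functions and the excitation spectrum. For spin 1 they give $\int dx\,(b_2+2b_3+b_4)=0$ at every $Q^2$, whose photon-point limit is linear in both the anomalous magnetic moment and the quadrupole moment. For spin 3/2, explicit quadrupole and octupole sum rules are given.
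}
\maketitle

\section{Introduction}

The Gerasimov--Drell--Hearn (GDH) sum rule (SR)~\cite{GDH} expresses the square of the anomalous magnetic moment $\kappa$ through photoabsorption cross sections. Differentiating it with respect to a trial moment gives a SR linear in $\kappa$~\cite{lin}, which is reviewed in Ref.~\cite{source}. That SR holds at leading order in the loop expansion, and its integrand is not an observable. Schwinger's SR~\cite{Schwinger} is linear, exact and measurable, but it needs the stronger convergence behind the Burkhardt--Cottingham (BC) SR~\cite{BC}.

These relations concern the dipole moment, whereas a particle of spin $s$ has $2s+1$ electromagnetic moments. The higher moments are harder to isolate. In forward real Compton scattering the quadrupole moment enters at the same order as the tensor polarizabilities~\cite{JiLi}. The non-forward SR of Ref.~\cite{Tung} contains it, but is not an integral over cross sections.

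Pascalutsa~\cite{P25} recently showed that SRs for virtual photons follow from rotational symmetry at the {\it Siegert point}, where the photon three-momentum vanishes, and suggested an extension to higher spins. Pascalutsa and Vanderhaeghen~\cite{PV26} applied this idea to rank-two target polarization. They obtained two formulae for subtraction functions and one superconvergence relation,
\begin{equation}
\int_0^1 dx\,(b_2-3b_4)=0 ,
\label{PV}
\end{equation}
and noted that its low-$Q^2$ expansion involves the quadrupole moment. Eq.~(\ref{PV}) requires the crossing-even double-helicity-flip amplitude to vanish at high energy. In the photon--photon analogue this condition fails in leading-order QED~\cite{P25,PV26}.

In Sec.~\ref{sec:sr} I treat all polarization ranks, and allow a subtraction in every crossing-even amplitude. The Siegert point is taken over from Refs.~\cite{P25,PV26}, and the use of kinematic zeros to obtain superconvergence goes back to Ref.~\cite{old}. The new step is to find all constraints on the {\it derivatives} of the amplitudes at that point. This gives the complete set of superconvergence relations, and a linear SR for each multipole beyond the dipole.

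In Sec.~\ref{sec:ff} the SRs are written out for spin 1, where the resulting relation is independent of Eq.~(\ref{PV}), and for spin 3/2. It is then shown that they leave only two independent elastic form factors, whatever the spin.

\section{Sum rules in virtual Compton scattering}
\label{sec:sr}

\subsection{Forward amplitudes for arbitrary spin}

Consider a stable target of mass $M$, charge $Ze$ and spin $s$, at rest. The photon has momentum $q=(\nu,\vec k)$, with $\vec k=k\hat z$, $k^2=\nu^2+Q^2$ and $Q>0$. I work to lowest order in $\alpha=e^2/4\pi$ and assume parity and time-reversal invariance.

The forward Compton tensor $T^{\mu\nu}$ is a matrix in the target spin. Its first index refers to the outgoing photon. The indices $a,b$ take the values $x,y$, and the index $L$ refers to the longitudinal current
\begin{equation}
J^L=\frac{Q}{\nu}\,J^z=\frac{Q}{k}\,J^0 .
\label{JL}
\end{equation}
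Any spin matrix can be expanded in symmetric traceless products $\{S_{i_1}\cdots S_{i_\ell}\}$ of spin operators, of rank $\ell=0,\dots,2s$. The symmetries allow the following structures (cf.~Ref.~\cite{JM}):
\begin{align}
T^{ab}&=\sum_{\ell\ \rm even} f_{TT}\,\{(2S_aS_b+\delta_{ab}S_z^2)S_z^{\ell-2}\}\nn\\
&\quad+\delta_{ab}\sum_{\ell\ \rm even} f_T\,\{S_z^\ell\}
+i\epsilon_{ab}\sum_{\ell\ \rm odd} f_{T'}\,\{S_z^\ell\},\nn\\
T^{aL},\,T^{La}&=\sum_{\ell\ \rm even} f_{LT}\,\{S_aS_z^{\ell-1}\}\nn\\
&\quad\mp i\epsilon_{ab}\sum_{\ell\ \rm odd} f_{LT'}\,\{S_bS_z^{\ell-1}\},\nn\\
T^{LL}&=\sum_{\ell\ \rm even} f_L\,\{S_z^\ell\}.
\label{dec}
\end{align}
Each amplitude depends on $\nu$ and $Q^2$ and carries a rank label $(\ell)$, shown only when needed. For $\ell=0$ there is no $f_{TT}$ or $f_{LT}$. The optical theorem reads
\begin{equation}
\Im f_X=\frac{\nu}{4\pi}\,\sigma_X .
\end{equation}
The cross sections $\sigma_X$, defined here with flux factor $\nu$, are those of inclusive lepton scattering on a polarized target. The odd ranks also require a polarized beam.

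By parity, $T^{ij}$ is even in $\vec k$. Crossing, $T^{\mu\nu}(q)=T^{\nu\mu}(-q)$, then makes $f_{T'}$ and $f_{LT}$ odd in $\nu$, and the other four amplitudes even. Two further inputs are used.

(a) {\it Analyticity.} By causality, $T^{\mu\nu}(q)$ is analytic when $\Im q$ lies inside the forward light cone. This domain contains a neighborhood of the Siegert point $q=(iQ,\vec 0)$. At fixed $Q^2$, the only singularities of the $f_X$ are the elastic poles at $\pm\nu_B$, with $\nu_B=Q^2/2M$, and the inelastic cuts at real $|\nu|\ge\nu_0>\nu_B$.

(b) {\it High-energy behavior.} For $|\nu|\to\infty$ at fixed $Q^2$,
\begin{equation}
f_T,\,f_{TT},\,f_L,\,f_{LT'}=o(\nu^2),\qquad f_{T'},\,f_{LT}=o(\nu).
\label{asy}
\end{equation}
Thus the even amplitudes may need one subtraction, as in the Baldin SR, and the odd ones need none, as in the GDH SR. As in those cases, this is an assumption.

\subsection{Derivation of the superconvergence relations}

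For each even $\ell\ge2$ define
\begin{align}
X_1&=\frac{f_{LT}}{\nu Q\,k^{\ell-2}},\qquad
X_2=\frac1{k^\ell}\Big[\frac{f_L}{Q^2}-\frac{f_{LT}}{\nu Q}\Big],\nn\\
X_3&=\frac1{k^\ell}\Big[2f_{TT}+\frac Q\nu f_{LT}\Big],\nn\\
X_4&=\frac1{k^{\ell+2}}\Big[f_L+f_T-f_{TT}+\Big(\frac\nu Q-\frac Q\nu\Big)f_{LT}\Big],
\label{X}
\end{align}
and for each odd $\ell$,
\begin{equation}
Y_1=\frac{f_{T'}}{\nu\,k^{\ell-1}},\qquad
Y_2=\frac1{k^{\ell+1}}\Big[\frac{f_{LT'}}Q-\frac{f_{T'}}\nu\Big].
\label{Y}
\end{equation}
These functions are even in $\nu$. They are regular at $\nu=0$, since only odd amplitudes are divided by $\nu$. The main point is that they are also {\it regular at} $k^2=0$.

To show this, replace $\{S_{i_1}\cdots S_{i_\ell}\}$ by $n_{i_1}\cdots n_{i_\ell}$, where $\vec n$ is a complex vector with $\vec n^{\,2}=0$. This standard device~\cite{BT} loses no information on a symmetric traceless tensor. I call the result the rank-$\ell$ {\it symbol}, and write $w=\vec n\cdot\vec k$. For even $\ell$, Eqs.~(\ref{JL}) and (\ref{dec}) give the symbol
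\begin{align}
T_\ell^{ij}&=A\,n^in^jw^{\ell-2}+B\,\delta^{ij}w^\ell\nn\\
&\quad+C\,(n^ik^j+k^in^j)\,w^{\ell-1}+D\,k^ik^jw^\ell ,
\label{even}
\end{align}
with
\begin{align}
A&=k^2X_3-Q^2X_1, & C&=X_1-X_3,\nn\\
B&=k^2X_4-Q^2X_2-C, & D&=X_2-X_4 .
\label{ABCD}
\end{align}
Indeed, the transverse components agree because $Ak^{\ell-2}=2f_{TT}$ and $Bk^\ell=f_T+f_{TT}$. The remaining ones agree because
\begin{equation}
A+k^2C=\nu^2X_1,\qquad B+C+k^2D=\nu^2X_2 .
\label{gauge}
\end{equation}
For odd $\ell$ the symbol is $T_\ell^{ij}=i\nu\,\epsilon^{ijl}t^l$, with
\begin{equation}
\vec t=(Y_1+k^2Y_2)\,\vec n\,w^{\ell-1}-Y_2\,\vec k\,w^\ell .
\label{odd}
\end{equation}

Now take any rotational scalar which is a homogeneous polynomial of degree $d$ in $\vec n$ and is analytic in $(\nu,\vec k)$ near $(iQ,\vec0)$. Each term of its Taylor series in $\vec k$ is a polynomial in $\vec n^{\,2}$, $w$ and $k^2$. For $\vec n^{\,2}=0$, homogeneity leaves only the terms $w^d(k^2)^j$. The scalar is therefore $w^d$ times a function analytic in $\nu$ and $k^2$. By (a), this applies to each of
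\begin{align}
n_in_jT_\ell^{ij}&=D\,w^{\ell+2},\nn\\
n_ik_jT_\ell^{ij}&=(B+C+k^2D)\,w^{\ell+1},\nn\\
T_\ell^{ii}&=(3B+2C+k^2D)\,w^\ell,\nn\\
k_ik_jT_\ell^{ij}&=(A+k^2B+2k^2C+k^4D)\,w^\ell,\nn\\
\vec n\cdot\vec t&=-Y_2\,w^{\ell+1},\qquad \vec k\cdot\vec t=Y_1\,w^\ell .
\end{align}
Read in order, these equations show that $D$, then $B$ and $C$, then $A$, and finally $Y_{1,2}$ are analytic at $\nu=iQ$. By Eqs.~(\ref{ABCD}) and (\ref{gauge}) the same holds for all $X_i$. Evenness covers $\nu=-iQ$.

By Eq.~(\ref{asy}), each of the six functions, denoted $\Phi$, falls as $o(\nu^{-2N})$, where
\begin{equation}
N=\begin{cases}
\ell/2-1 & \text{for } X_1,X_2,X_3,\\
\ell/2 & \text{for } X_4,\\
(\ell-1)/2 & \text{for } Y_1,Y_2 .
\end{cases}
\label{N}
\end{equation}
For $j<N$ the integral of $\nu k^{2j}\Phi$ over a large circle therefore tends to zero. Contracting the contour onto the real axis, where both half-axes contribute equally, one obtains
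\begin{equation}
\int_0^\infty d\nu\,\nu\,k^{2j}\Im\Phi(\nu,Q^2)=0,\qquad 0\le j<N .
\label{SR}
\end{equation}
These SRs hold at every $Q^2>0$ and include the elastic pole. There are $2\ell-3$ of them for each even $\ell\ge2$, and $\ell-1$ for each odd $\ell$. Summing over $\ell\le2s$ gives $s(3s-2)$ for integer spin and $3(s-\frac12)^2$ for half-integer spin. For $s=1,\frac32,2,\frac52$ the numbers are $1,3,8,12$.

The list is complete, in the following sense. Choose any absorptive parts $\Im\Phi$ which consist of the elastic pole and a smooth function of bounded support, and which obey Eq.~(\ref{SR}). Their unsubtracted dispersion integrals are $O(\nu^{-2N-2})$. Eqs.~(\ref{even})--(\ref{odd}) then define a crossing-symmetric tensor without kinematic singularities. Its time components follow from current conservation, and are regular because of the explicit factors of $\nu$ in Eq.~(\ref{gauge}) and in the odd-rank symbol. Inverting Eqs.~(\ref{X}) and (\ref{Y}) shows that it obeys Eq.~(\ref{asy}). Rank zero is included by setting $X_1=X_3=0$ and $N=0$. Hence the symmetries, analyticity in $\nu$ and Eq.~(\ref{asy}) imply no further linear SR at a fixed $Q^2>0$.

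If a subtraction is allowed in $f_{T'}$ and $f_{LT}$ as well, so that they are only $o(\nu^3)$, most of the relations survive. Only the highest moment of each of $X_1$, $X_4$ and $Y_1$ is lost.

Nonrelativistic point particles with local potentials provide a consistency check at all ranks. There the equal-time commutator $[J^0(-\vec k),J^j(\vec k)]$ is a number, and $[J^i(-\vec k),J^j(\vec k)]$ is linear in the momenta and spins. Neither has a part of rank $\ell\ge2$. Inserting a complete set of states gives the $j=0$ relations for $X_{1,2}$ and $Y_{1,2}$, with retardation neglected ($k\simeq Q$).

\subsection{Linear sum rules for the multipole moments}

Let $u=Q/M$ and $\tau=u^2/4$. In the Breit frame the elastic matrix elements are $J^L=2M\rho$ and $J^a=2iMh_a$, with the Hermitian spin matrices
\begin{align}
\rho&=\sum_{\ell\ \rm even}G_\ell(Q^2)\,\frac{u^\ell}{\ell!}\,\{S_z^\ell\},\nn\\
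h_a&=\sum_{\ell\ \rm odd}G_\ell(Q^2)\,\frac{u^\ell}{\ell!}\,\epsilon_{ab}\{S_bS_z^{\ell-1}\}.
\label{mult}
\end{align}
Up to normalization, the $G_\ell$ are the usual multipole form factors~\cite{Lorce}, analytic for $Q^2\ge0$. At the photon point,
\begin{equation}
G_0=Z,\quad G_1=Z+\kappa,\quad G_2=-\frac{M^2\mathcal Q}{s(2s-1)},
\end{equation}
where $e(Z+\kappa)s/M$ is the magnetic moment and $e\mathcal Q$ the quadrupole moment.

The boost along $z$ to the rest frame changes neither $J^a$ nor $J^L$. The elastic absorptive parts are thus $\Im f_X=\pi\alpha\,r_X\,\delta(\nu-\nu_B)$, where the $r_X$ are the coefficients in Eq.~(\ref{dec}) of the tensor
\begin{align}
R^{ab}&=h_ah_b, & R^{aL}&=-ih_a\rho,\nn\\
R^{LL}&=\rho^2, & R^{La}&=i\rho h_a .
\label{R}
\end{align}
Define the inelastic integrals
\begin{align}
I_\ell(Q^2)&=\frac{2M^{\ell+1}}{\pi\alpha}\int_{\nu_0}^\infty\! d\nu\,\nu\Im
\begin{cases}X_4,&\ell\text{ even},\\ Y_2,&\ell\text{ odd},\end{cases}\nn\\
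K_\ell(Q^2)&=-\frac{2M^{\ell+1}}{\pi\alpha Q^2}\int_{\nu_0}^\infty\! d\nu\,\nu\Im
\begin{cases}X_3,&\ell\text{ even},\\ Y_1,&\ell\text{ odd},\end{cases}
\end{align}
with $2\le\ell\le2s$ for $I_\ell$ and $3\le\ell\le2s$ for $K_\ell$. At the elastic pole $\nu/Q=u/2$ and $k^2=Q^2(1+\tau)$. Eq.~(\ref{SR}) with $j=0$ then gives, for even $\ell$,
\begin{align}
I_\ell&=\frac{2(1-\tau)\,r_{LT}/u-r_L-r_T+r_{TT}}{u^\ell\,(1+\tau)^{\ell/2+1}},\nn\\
K_\ell&=\frac{2\,r_{TT}+2\,r_{LT}/u}{u^\ell\,(1+\tau)^{\ell/2}},
\label{IKeven}
\end{align}
and for odd $\ell$,
\begin{equation}
I_\ell=\frac{2\,r_{T'}/u-r_{LT'}}{u^\ell(1+\tau)^{(\ell+1)/2}},\quad
K_\ell=\frac{2\,r_{T'}/u}{u^\ell(1+\tau)^{(\ell-1)/2}} .
\label{IKodd}
\end{equation}

To take the limit $Q\to0$, collect the static moments in two polynomials,
\begin{equation}
E(u)=\!\sum_{\ell\ \rm even}\!G_\ell(0)\frac{u^\ell}{\ell!},\quad
H(u)=\!\sum_{\ell\ \rm odd}\!G_\ell(0)\frac{u^\ell}{\ell!},
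\end{equation}
and let $(F)_\ell$ denote the coefficient of $u^\ell$ in $F(u)$. Two facts about polynomials in $\vec S$ are needed. First, a polynomial of degree $\ell$ contains no rank above $\ell$, and its rank-$\ell$ symbol is obtained by putting $\vec S\to\vec n$ in its terms of highest degree. This is because reordering factors, or using $\vec S^{\,2}=s(s+1)$, only produces terms of lower degree. Second, the commutator of $P_1$ and $P_2$ has one degree less than their product, and its highest part is $i\vec S\cdot(\vec\nabla P_1\times\vec\nabla P_2)$.

In Eq.~(\ref{mult}) the coefficient of $u^d$ has degree at most $d$. The terms of maximal degree sum to $E(uS_z)$ and $\epsilon_{ab}S_bH(uS_z)/S_z$. The rank-$\ell$ part of a product therefore starts at order $u^\ell$, and that of a commutator at order $u^{\ell+1}$. With $n_z=1$ and $n_x^2+n_y^2=-1$, the leading symbols are generated by
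\begin{align}
\rho^2&\to E^2,\nn\\
\tfrac12(h_ah_b+h_bh_a)&\to-(\delta_{ab}+n_an_b)H^2,\nn\\
\tfrac12(h_a\rho+\rho h_a)&\to\epsilon_{ab}n_b\,EH,\nn\\
[\rho,h_a]&\to-in_a\,uE'H,\nn\\
[h_x,h_y]&\to iu\,HH' .
\end{align}
Comparing with Eqs.~(\ref{dec}) and (\ref{R}) one finds, up to higher powers of $u$,
\begin{align}
r_L&=(E^2)_\ell\,u^\ell,\qquad r_T=r_{TT}=-\tfrac12(H^2)_\ell\,u^\ell,\nn\\
r_{LT'}&=(EH)_\ell\,u^\ell,\qquad r_{LT}=\tfrac12(E'H)_\ell\,u^{\ell+1},\nn\\
r_{T'}&=\tfrac12(HH')_\ell\,u^{\ell+1}.
\end{align}
Eqs.~(\ref{IKeven}) and (\ref{IKodd}) therefore have the finite limits
\begin{align}
I_\ell(0)&=\begin{cases}(HE'-E^2)_\ell,&\ell\text{ even},\\ (HH'-HE)_\ell,&\ell\text{ odd},\end{cases}\nn\\
K_\ell(0)&=\begin{cases}(HE'-H^2)_\ell,&\ell\text{ even},\\ (HH')_\ell,&\ell\text{ odd}.\end{cases}
\label{static}
\end{align}
These are the multipole SRs. They have the same form for every spin, and contain neither polarizabilities nor trial couplings. Only those for $I_2$ and $K_3$ rely on the absence of a subtraction in the odd amplitudes.

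No interchange of limit and integration was needed. When it is allowed, the left-hand sides of the first pair are
\begin{equation}
\frac{M^{\ell+1}}{2\pi^2\alpha}\int_{\nu_0}^\infty\frac{d\nu}{\nu^\ell}
\begin{cases}\big[\sigma_T-\sigma_{TT}+\frac\nu Q\sigma_{LT}\big]_{Q=0},\\[3pt]
\big[\frac\nu Q\sigma_{LT'}-\sigma_{T'}\big]_{Q=0},\end{cases}
\label{real}
\end{equation}
for even and odd $\ell$ respectively. The integral in $K_\ell$ vanishes at $Q^2=0$, and $K_\ell(0)$ measures its slope.

The two cases just outside the stated ranges of $\ell$ require faster convergence than Eq.~(\ref{asy}), and they reproduce known results. The relation $I_1(0)=\kappa(Z+\kappa)$ is the photon-point BC SR, which combines with the GDH SR to give Schwinger's~\cite{Schwinger}. The relation $K_2(0)=G_1(G_2-G_1)$ gives the product of moments found in Ref.~\cite{PV26}.

A SR of rank $\ell$ in Eq.~(\ref{static}) contains no moment above $G_\ell$, and it is {\it linear} in $G_\ell$. The coefficients of $G_\ell/\ell!$ are
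\begin{equation}
\begin{array}{c|cc}
 & I_\ell(0) & K_\ell(0)\\ \hline
\ell\text{ even} & \ell\,G_1-2Z & \ell\,G_1\\
\ell\text{ odd} & \ (\ell+1)G_1-Z\ & \ (\ell+1)G_1
\end{array}
\label{coef}
\end{equation}
and the lowest cases read
\begin{align}
I_2(0)&=\kappa\,G_2,\qquad K_3(0)=\tfrac23G_1G_3,\nn\\
I_3(0)&=\tfrac16(4G_1-Z)G_3-\tfrac12G_1G_2 .
\label{low}
\end{align}
Let $s\ge3/2$. If $G_1\ne0$, then $K_3$ gives $G_3$, $I_3$ gives $G_2$, and $K_4,K_5,\dots$ give the remaining moments in turn. If $G_1=0$ and $Z\ne0$, then $I_2,I_3,\dots$ do the same. Hence {\it the charge, the magnetic moment and the inclusive cross sections determine all higher moments}, unless the charge and the magnetic moment both vanish. For $s=1$ the same holds whenever $\kappa\ne0$.

An instructive example is $G_\ell(0)=Z$ for all $\ell$, so that $E$ and $H$ are truncations of $Z\cosh u$ and $Z\sinh u$. This is the pattern of minimal coupling~\cite{Kerr}, and for $s\le3/2$ it gives the ``natural'' moments of Ref.~\cite{Lorce}. All $I_\ell(0)$ then vanish, but $K_\ell(0)=2^{\ell-1}Z^2/\ell!$ for odd $\ell\ge3$. Under assumptions (a) and (b), a charged particle with these moments and $s\ge3/2$ must therefore have inelastic absorption at order $\alpha$. This gives a quantitative form to the known obstruction against such a particle being elementary~\cite{AHH}.

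\section{Elastic form factors}
\label{sec:ff}

At finite $Q^2$ it is convenient to use eigenstates $|m\rangle$ of $S_z$. With $\beta_m=\sqrt{(s-m)(s+m+1)}$, define the real quantities $\rho_m$, $\eta_m$ and $c_m^{(\ell)}$ by
\begin{align}
\langle m|\rho|m\rangle&=\rho_m,\nn\\
\langle m+1|h_x+ih_y|m\rangle&=-i\beta_m\eta_m,\nn\\
\langle m+1|\{S_+S_z^{\ell-1}\}|m\rangle&=\beta_mc_m^{(\ell)} .
\end{align}
Here $\rho_{-m}=\rho_m$ and $\eta_{-m-1}=\eta_m$, while $c_m^{(1)}=1$ and $c_m^{(2)}=m+\frac12$. The matrix elements of Eq.~(\ref{R}) give exactly
\begin{align}
\tfrac14(\beta_{m-1}^2\eta_{m-1}^2-\beta_m^2\eta_m^2)&=\sum_{\ell\ \rm odd}r_{T'}^{(\ell)}\langle m|\{S_z^\ell\}|m\rangle,\label{h1}\\
\tfrac12\eta_m(\rho_{m+1}+\rho_m)&=\sum_{\ell\ \rm odd}r_{LT'}^{(\ell)}\,c_m^{(\ell)},\label{h2}\\
\tfrac12\eta_m(\rho_{m+1}-\rho_m)&=\sum_{\ell\ \rm even}r_{LT}^{(\ell)}\,c_m^{(\ell)}.\label{h3}
\end{align}

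\subsection{Spin 1 and the deuteron quadrupole moment}

In terms of the usual charge, magnetic and quadrupole form factors~\cite{ACG},
\begin{align}
\rho_0&=\sqrt{1+\tau}\,(G_C+\tfrac43\tau G_Q),\nn\\
\rho_1&=\sqrt{1+\tau}\,(G_C-\tfrac23\tau G_Q),\nn\\
\eta_0&=\tfrac12u\sqrt{1+\tau}\,G_M .
\end{align}
At rank two, $r_L=\rho_1^2-\rho_0^2$ and $r_{LT}=\eta_0(\rho_1-\rho_0)$. Moreover $r_T=r_{TT}$ exactly, since $h_a$ is linear in $\vec S$. The one SR for spin 1 is thus
\begin{equation}
I_2(Q^2)=\frac{G_Q\,\big[2G_C+\frac23\tau G_Q-(1-\tau)G_M\big]}{2(1+\tau)} .
\label{spin1}
\end{equation}

It takes a simple form in terms of the structure functions $b_i$ of Ref.~\cite{HJM}. In the present notation, with $v=k/\nu$ and a common factor dropped, Eqs.~(4) and (10) of Ref.~\cite{PV26} state that
\begin{align}
-2\Im f_{TT}&=\tfrac M\nu(\tfrac13b_2-b_3),\nn\\
\Im f_{LT}&=\tfrac MQ\big[\tfrac13b_2-b_3+\tfrac16v^2(b_2-3b_4)\big],\nn\\
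\Im(f_T+f_{TT})&=-v^2b_1,\nn\\
\Im(f_L+2f_{TT})&=v^2\big[b_1-\tfrac{M\nu}{Q^2}b_2\nn\\
&\qquad-\tfrac M\nu(\tfrac13b_2+b_3+b_4)\big].
\end{align}
Substitution in Eq.~(\ref{X}) cancels the factor $k^4$ and leaves $\Im X_4=-M(b_2+2b_3+b_4)/(2Q^2\nu^3)$. With $x=Q^2/2M\nu$, the SR becomes
\begin{equation}
\int_0^1dx\,\big[b_2+2b_3+b_4\big](x,Q^2)=0 .
\label{bSR}
\end{equation}
It comes from a double zero at the Siegert point, whereas the relations of Ref.~\cite{PV26} use simple zeros. Unlike Eq.~(\ref{PV}), it remains valid if $f_{TT}$ tends to a constant, or grows more slowly than $\nu^2$.

There are two direct checks. First, the tree-level $W$ boson has $G_C=1-\frac23\tau$, $G_M=2$ and $G_Q=-1$. The right-hand side of Eq.~(\ref{spin1}) then vanishes for all $Q^2$, as it must without inelastic channels. Second, Detmold's twist-two analysis with target-mass corrections~\cite{Detmold} gives
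\begin{equation}
\int dx\,b_3=-\tfrac23\int dx\,b_2,\quad \int dx\,b_4=\tfrac13\int dx\,b_2 ,
\end{equation}
see Eq.~(20) of Ref.~\cite{PV26} at $n=1$. These moments satisfy Eq.~(\ref{bSR}), which extends this twist-two relation to the full structure functions at any $Q^2$.

At the photon point, Eqs.~(\ref{real}) and (\ref{low}) give
\begin{equation}
\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}\Big[\sigma_T-\sigma_{TT}+\frac\nu Q\sigma_{LT}\Big]^{(2)}_{Q=0}
=-\frac{2\pi^2\alpha}{M}\,\kappa\,\mathcal Q .
\label{kQ}
\end{equation}
Here $\sigma_T-\sigma_{TT}$ is the difference between the cross sections on the target states $S_x=0$ and $S_z=0$, for photons polarized along $x$. Like the linearized GDH SR, Eq.~(\ref{kQ}) is linear in $\kappa$ and so is sensitive to its sign. It is also exact and measurable, and it does not need BC-type convergence. For the deuteron, $\kappa=-0.143$ and $\mathcal Q=0.286$~fm$^2$, so the integral is predicted to be $6.2\times10^{-4}$~fm$^3$.

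\subsection{Spin 3/2 and the $\Delta(1232)$ moments}

The conventional form factors~\cite{NL} are $G_{E0}=G_0$, $G_{M1}=3G_1$, $G_{E2}=-3G_2$ and $G_{M3}=-G_3$. Introduce
\begin{equation}
G_-=G_{M1}-\tfrac45\tau G_{M3},\quad G_+=G_{M1}+\tfrac65\tau G_{M3}.
\end{equation}
Using $\langle m|\{S_z^3\}|m\rangle=m^3-\frac{41}{20}m$ and $c_m^{(3)}=(m+\frac12)^2-\frac35$, one has $\eta_{\pm1/2}=uG_\mp/3$ and $\rho_{3/2},\rho_{1/2}=G_{E0}\mp\frac23\tau G_{E2}$. The elastic responses are
\begin{align}
r_L^{(2)}&=-\tfrac43\tau G_{E0}G_{E2},\qquad r_{LT}^{(2)}=-\tfrac29u\tau G_-G_{E2},\nn\\
r_T^{(2)}&=-\tfrac29\tau G_+^2,\qquad r_{TT}^{(2)}=-\tfrac29\tau G_+G_-,\nn\\
r_{T'}^{(3)}&=\tfrac49\tau\,(G_-^2-G_+^2),\nn\\
r_{LT'}^{(3)}&=-\tfrac29u\tau\,(3G_{E0}G_{M3}+G_+G_{E2}).
\end{align}
Eqs.~(\ref{IKeven}) and (\ref{IKodd}) then yield the three SRs
\begin{align}
I_2&=\frac{[3G_{E0}-(1-\tau)G_-]\,G_{E2}+\tau G_+G_{M3}}{9(1+\tau)^2},\nn\\
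I_3&=\frac{G_+G_{E2}+(3G_{E0}-2G_+-2G_-)\,G_{M3}}{18(1+\tau)^2},\nn\\
K_3&=-\frac{(G_++G_-)\,G_{M3}}{9(1+\tau)} .
\label{spin32}
\end{align}
As a check, insert the covariant form factors $F_i$~\cite{NL}:
\begin{align}
G_{E2}&=F_1-\tau F_2-\tfrac12(1+\tau)(F_3-\tau F_4),\nn\\
G_{M3}&=F_1+F_2-\tfrac12(1+\tau)(F_3+F_4),\nn\\
G_{E0}&=F_1-\tau F_2+\tfrac23\tau G_{E2},\qquad G_-=F_1+F_2 .
\end{align}
All factors of $1+\tau$ in the denominators of Eq.~(\ref{spin32}) cancel. This is expected, since the elastic pole reaches the Siegert point at $\tau=-1$.

The last SR involves only transverse photons. Let $\Delta\sigma_m$ be the difference of the cross sections for photon helicity $+1$ on the target states $S_z=m$ and $S_z=-m$. Then $\Delta\sigma_{3/2}-3\Delta\sigma_{1/2}=-6\,\sigma_{T'}^{(3)}$, and
\begin{align}
&\int_{\nu_0}^\infty d\nu\,\frac{\nu}{\nu^2+Q^2}\,\big(\Delta\sigma_{3/2}-3\Delta\sigma_{1/2}\big)\nn\\
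&\qquad=-\frac{8\pi^2\alpha\,Q^2}{3M^4}\,\frac{(G_{M1}+\frac15\tau G_{M3})\,G_{M3}}{1+\tau}.
\end{align}
This is an octupole counterpart of the GDH SR, valid at all $Q^2$. At the photon point the two rank-three SRs can be solved for the moments:
\begin{align}
G_{M3}&=-\frac{9K_3}{2G_{M1}},\nn\\
G_{E2}&=\frac{18}{G_{M1}}\Big[I_3-\Big(1-\frac{3Z}{4G_{M1}}\Big)K_3\Big].
\end{align}
The SR for $I_2$ remains as an independent constraint.

These results apply to the $\Omega^-$ and to nuclei such as $^7$Li. They apply to the $\Delta(1232)$ when $m_\pi>M_\Delta-M_N$, as in lattice QCD with heavy pions. The nucleon then gives an additional direct-channel pole at $\nu=(Q^2+M_N^2-M_\Delta^2)/2M_\Delta$. The contour argument is unchanged, and this pole is counted in the inelastic integrals whatever the sign of $\nu$. The unstable $\Delta$ at the physical pion mass is not covered by the derivation.

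\subsection{Arbitrary spin}

Suppose that the magnetic moment is nonzero and of known sign, and for $s=1$ also that $\kappa\ne0$. Then all $2s+1$ form factors are determined, at every $Q^2$, by the inelastic cross sections and the two elastic functions $r_{T'}^{(1)}$ and $r_{LT'}^{(1)}$. For spin 1/2 these two functions are just $u^2G_M^2/2$ and $uG_EG_M$.

To see this, note that Eq.~(\ref{IKodd}) gives $r_{T'}^{(\ell)}$ and $r_{LT'}^{(\ell)}$ for all odd $\ell\ge3$. The right-hand sides of Eqs.~(\ref{h1}) and (\ref{h2}) are therefore known. Starting from $\beta_s=0$, Eq.~(\ref{h1}) gives every $\eta_m^2$. The signs follow by analytic continuation from $\eta_m\simeq uG_1(0)$ at small $Q$. Eq.~(\ref{h2}) then gives every sum $\rho_m+\rho_{m+1}$. Here and below one divides only by analytic functions which do not vanish identically, and the values at their zeros follow by continuity.

For half-integer spin, $\rho_{-1/2}=\rho_{1/2}$ now fixes all $\rho_m$. For integer spin, a shift $\rho_m\to\rho_m+(-1)^m\delta$ is still possible. If $s\ge2$, the SR for $X_1$ gives $r_{LT}^{(\ell)}$ for all even $\ell\ge4$, so only $r_{LT}^{(2)}$ can change in Eq.~(\ref{h3}). Comparing $m=0$ with $m=1$ gives $(\eta_1+3\eta_0)\,\delta=0$, and hence $\delta=0$. If $s=1$, the square bracket in Eq.~(\ref{spin1}) is known from $\rho_0+\rho_1$ and $\eta_0$. It equals $-2\kappa$ at $Q^2=0$, so that equation fixes $G_Q$.

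The SRs cannot reduce the number of free functions below two. If $G_\ell(Q^2)=0$ for all $\ell\ge2$, the elastic responses of rank $\ell\ge3$ vanish, while at rank two $r_L=r_{LT}=0$ and $r_T=r_{TT}$. All of Eqs.~(\ref{SR}) then hold with no inelastic absorption, for arbitrary $G_0(Q^2)$ and $G_1(Q^2)$.

\section{Conclusions}

Analyticity at the Siegert point constrains the derivatives of the forward Compton amplitudes as well as their values. With one subtraction in the crossing-even amplitudes and none in the odd ones, these constraints give the complete set of superconvergence relations, Eq.~(\ref{SR}), for any spin. Their photon-point limits, Eq.~(\ref{static}), extend the idea of a linear SR from the magnetic dipole to every higher multipole, exactly and with observable integrands. At finite $Q^2$ they leave two independent elastic form factors.

For spin 1 the result is Eq.~(\ref{bSR}), which does not need the falloff of the double-helicity-flip amplitude assumed in Eq.~(\ref{PV}) and can be tested with a tensor-polarized deuteron target. For spin 3/2 it gives the quadrupole and octupole moments. For spin 1/2 it adds nothing to the known SRs. As for the GDH SR, the high-energy behavior has been assumed and not derived from QCD. The inelastic integrals remain to be evaluated, from data or in chiral effective field theory.

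\end{document}
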